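\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ca}{\mathcal{C}a}
\newcommand{\EE}{\mathbb E}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and Energy-Minimizing Maps]{Stability and Energy-Minimizing Mappings of Rank-1 Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact rank-1 symmetric spaces on which the identity mapping minimizes the energies $\int (a+|dF|^{2})^{p/2}$ whenever it is a stable critical point. For the $n$-sphere we prove a sharp lower bound, valid for all mappings of nonzero degree, which shows that the identity is minimizing exactly when $p \geq n + (n-2)a/n$. For quaternionic projective spaces and the Cayley plane we find intervals of exponents in which the identity is stable but not minimizing. We also show that, among quaternionic projective transformations, $6$ is the least exponent for which the identity minimizes $p$-energy in every dimension.
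\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

\subsection*{Statement of Results:} This paper compares two properties of the identity mapping of a compact rank-1 symmetric space: being a stable critical point of an energy functional, and minimizing that functional in its homotopy class. For $p \geq 1$, $a \geq 0$ and a Lipschitz mapping $F$ of a closed Riemannian manifold $(M,g)$, we consider
\begin{equation}
\label{energy_eqn}
E_{p,a}(F) = \int_{M} \left( a + |dF|^{2} \right)^{\frac{p}{2}} dVol_{g}.
\end{equation}
For $a=0$ this is the $p$-energy $E_{p}$. For $a>0$ it is, after rescaling, the functional of Sacks and Uhlenbeck \cite{SU}. Our main result concerns the sphere:

\begin{theorem}
\label{sphere_thm}
Let $(S^{n},g_{0})$ be the unit sphere, $n \geq 3$, and let $F:S^{n} \rightarrow S^{n}$ be a Lipschitz mapping of nonzero degree. Suppose $a \geq 0$ and
\begin{equation}
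\label{range_eqn}
p \geq n + \frac{n-2}{n}\,a.
\end{equation}
Then
\begin{equation}
\label{sphere_thm_eqn}
E_{p,a}(F) \geq \sigma(n)\,(a+n)^{\frac{p}{2}},
\end{equation}
where $\sigma(n)$ is the volume of $S^{n}$. If $p>n$, equality holds only when $F$ is an isometry.

If (\ref{range_eqn}) fails, the identity is an unstable critical point of $E_{p,a}$, and (\ref{sphere_thm_eqn}) is false for some mappings homotopic to it.
\end{theorem}

The case $a=0$ follows from the pointwise bound for $|dF|$ in terms of the Jacobian, cf. \cite[Section 2]{Ho1}. For $a>0$ that calibration argument falls short. On $S^{3}$ with $p=4$, for example, it cannot go beyond $a=\frac{3}{2}$, while (\ref{range_eqn}) allows $a \leq 3$; see Remark \ref{calibration_remark}.

This gap appears in the work of Iwaniec and Onninen \cite{IO} on deformations of annuli in $\R^{n+1}$. There $E_{n+1,a}(F)$ arises as a weighted energy of the mapping $x \mapsto |x|^{\sqrt{a}}F(x/|x|)$. They treat the range accessible to the Jacobian estimate, and show that conformal dilations lower the energy once $a > \frac{n}{n-2}$. For mappings of this form, Theorem \ref{sphere_thm} shows that the latter value is the exact threshold. We prove Theorem \ref{sphere_thm} as a special case of Theorem \ref{ricci_thm}, in which the domain is any closed spin manifold with $Ric \geq (n-1)g$.

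On real and complex projective spaces, the identity is also minimizing whenever it is stable. This follows from theorems of Hoisington \cite{Ho1}, extending one of Croke \cite{Cr}, and of Lichnerowicz \cite{Li}. Hoisington asked in \cite{Ho1} for which $p$ the identity mappings of quaternionic projective space $\HH P^{N}$ and the Cayley plane $\Ca P^{2}$ minimize $p$-energy, and recorded the restrictions imposed by Wei's stability theorem \cite{We}. We show that for these spaces the stable range is never the answer:

\begin{theorem}
\label{gap_thm}
Let $\HH P^{N}$, $N \geq 2$, and $\Ca P^{2}$ carry their canonical metrics.

The identity mapping of $\HH P^{N}$, which is stable for $E_{p}$ when $p \geq 6 - \frac{4}{N+1}$, does not minimize $E_{p}$ in its homotopy class for any $p \leq 6 - \frac{2}{N}$.

The identity mapping of $\Ca P^{2}$, which is stable for $E_{p}$ when $p \geq 10$, does not minimize $E_{p}$ in its homotopy class for any $p \leq 11.8$.
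\end{theorem}

Together these results give a classification:

\begin{corollary}
\label{classification_cor}
Let $M$ be a compact rank-1 symmetric space of dimension at least $2$. The following are equivalent:
\begin{enumerate}
\item For all $p \geq 1$ and $a \geq 0$, if the identity of $M$ is a stable critical point of $E_{p,a}$, then it minimizes $E_{p,a}$ in its homotopy class.
\item $M$ is a sphere, a real projective space or a complex projective space.
\end{enumerate}
\end{corollary}

Hoisington points out in \cite{Ho1} that the strongest dimension-independent statement compatible with Wei's theorem is that the identity of $\HH P^{N}$ minimizes $p$-energy for $p \geq 6$. The competitors in Theorem \ref{gap_thm} are projective transformations of $\HH P^{N}$, and they reach to within $2/N$ of this exponent. No projective transformation reaches it:

\begin{theorem}
\label{projective_thm}
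Let $A \in GL(N+1,\HH)$, and let $F_{A}$ be the projective transformation of $\HH P^{N}$ induced by $A$. Then for all $p \geq 6$,
\begin{equation}
E_{p}(F_{A}) \geq E_{p}(Id).
\end{equation}
Equality holds only when $F_{A}$ is an isometry. For each $p<6$, the inequality fails for some $N$ and $A$.
\end{theorem}

These results do not settle Hoisington's question. We do not prove that the identity of $\HH P^{N}$ minimizes $6$-energy among all mappings in its homotopy class, and we do not find the exact range of exponents for any of the spaces in Theorem \ref{gap_thm}.

\subsection*{Scalar Curvature and Sobolev Inequalities:} The lower bounds in \cite{Cr,Ho1}, and in their sequels \cite{Ho2,Ho3}, come from calibrations and from averaging over projective subspaces. The proof of Theorem \ref{sphere_thm} uses the degree differently. Index theory shows that a Schr\"odinger operator with potential $-|dF|^{2}$ cannot be positive, and a Sobolev inequality converts this into a lower bound for the energy.

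The first step, Proposition \ref{spectral_prop}, is a conformally invariant form of Llarull's theorem \cite{Ll}. Scale-invariant versions of that theorem are due to Listing \cite{Ls}, and the spectral flow argument in odd dimensions is due to Li, Su and Wang \cite{LSW}; see also \cite{LZ}. We include the proof because we need the Euclidean norm of $dF$ in place of its operator norm. The second step rests on the following:

\begin{theorem}[Bidaut-V\'eron and V\'eron {\cite[Section 6]{BV}}; see also \cite{Be}]
\label{sobolev_thm}
Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $n \geq 3$ with $Ric \geq (n-1)g$, and let $2 < r \leq \frac{2n}{n-2}$. Then, with norms taken in the normalized volume measure, every $\psi \in W^{1,2}(M)$ satisfies
\begin{equation}
\label{sobolev_eqn}
\|\psi\|_{r}^{2} \leq \|\psi\|_{2}^{2} + \frac{r-2}{n}\|\nabla\psi\|_{2}^{2}.
\end{equation}
If $r < \frac{2n}{n-2}$, equality holds only for constants.
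\end{theorem}

The duality between (\ref{sobolev_eqn}) and eigenvalue estimates is developed by Dolbeault, Esteban and Laptev \cite{DEL}. The idea of combining the Lichnerowicz formula with a sharp Sobolev inequality goes back to Hijazi \cite{Hi} and was applied to magnetic fields by Frank and Loss \cite{FL}. Wang and Zhang \cite{WZ} have recently used a related scheme, for differential forms, to prove that the Hopf mapping minimizes the Faddeev--Skyrme energy throughout its stable range. The point of Theorem \ref{sphere_thm} is that the constants in the two steps combine to give exactly the stability condition, for every $n$, $p$ and $a$.

\subsection*{Outline and Notation:} In Section \ref{energies} we compute the stable range of the identity and treat real and complex projective spaces. In Section \ref{spheres} we prove Theorem \ref{sphere_thm}. In Section \ref{quaternions} we prove Theorems \ref{gap_thm} and \ref{projective_thm} and Corollary \ref{classification_cor}.

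We write $|dF|$ for the Euclidean norm of $dF$, $R_{g}$ for the scalar curvature of $g$, and $\fint$ for the average with respect to Riemannian volume. The Laplacian $\Delta$ is nonpositive. Spheres and real projective spaces have curvature $1$. The other projective spaces are written $\mathbb{K}P^{N}$, with $d = \dim_{\R}\mathbb{K} \in \{2,4,8\}$, and have sectional curvatures in $[1,4]$.

\section{Energy Functionals and Their Second Variation}
\label{energies}

\begin{definition}
The identity mapping of a closed manifold $(M,g)$ is \emph{stable} for $E_{p,a}$ if, for every smooth vector field $X$, the mappings $F_{t}(x) = \exp_{x}(tX)$ satisfy $\frac{d^{2}}{dt^{2}}\big|_{t=0}E_{p,a}(F_{t}) \geq 0$.
\end{definition}

The following criterion is known; see \cite{Sm} for $p=2$, \cite{We} for $a=0$ and \cite{Ar} in general. We give the short calculation.

\begin{lemma}
\label{stability_lemma}
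Let $(M,g)$ be closed and connected, of dimension $n \geq 2$, with $Ric = \kappa g$. Let $\lambda_{1}$ be the first positive eigenvalue of $-\Delta$. Then the identity is stable for $E_{p,a}$ if and only if
\begin{equation}
\label{stability_eqn}
\lambda_{1}\left( 1 + \frac{p-2}{a+n} \right) \geq 2\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The Jacobi equation gives
\begin{equation*}
|dF_{t}|^{2} = n + 2t \operatorname{div}X + t^{2}\left( |\nabla X|^{2} - \kappa|X|^{2} \right) + O(t^{3}).
\end{equation*}
The first variation therefore vanishes, and the second variation is a positive multiple of
\begin{equation*}
\int_{M} \Big( |\nabla X|^{2} - \kappa|X|^{2} + \frac{p-2}{a+n}(\operatorname{div}X)^{2} \Big).
\end{equation*}
By the Bochner formula, this quadratic form is diagonal with respect to the decomposition of $X$ into a divergence-free field and gradients of eigenfunctions. On a divergence-free field it equals $\frac{1}{2}\int|\mathcal{L}_{X}g|^{2} \geq 0$. On the gradient of an eigenfunction with eigenvalue $\lambda$ it equals
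\begin{equation*}
\Big( \lambda\Big(1 + \frac{p-2}{a+n}\Big) - 2\kappa \Big)\int_{M}|X|^{2}.
\end{equation*}
The coefficient of $\lambda$ is positive, so the worst case is $\lambda = \lambda_{1}$.
\end{proof}

For $S^{n}$ we have $\lambda_{1} = n$ and $\kappa = n-1$, so (\ref{stability_eqn}) is exactly (\ref{range_eqn}). For $\mathbb{K}P^{N}$ we have $\lambda_{1} = 2d(N+1)$ and $\kappa = d(N+3)-4$, cf. \cite{Bs}. Thus the identity of $\C P^{N}$ is stable precisely when $p \geq 2$. For $a=0$, the identity of $\HH P^{N}$ is stable precisely when $p \geq 6-\frac{4}{N+1}$, and that of $\Ca P^{2}$ precisely when $p \geq 10$.

\begin{lemma}
\label{real_complex_lemma}
Let $a \geq 0$. The identity of $\R P^{n}$, $n \geq 2$, minimizes $E_{p,a}$ in its homotopy class for all $p \geq 1$. The identity of $\C P^{N}$ does so for all $p \geq 2$.
\end{lemma}

\begin{proof}
The identity of $\R P^{n}$ minimizes $E_{1}$ in its homotopy class \cite[Section 3]{Ho1}, and the identity of $\C P^{N}$ minimizes $E_{2}$ \cite{Li}. The function $(a+s^{2})^{p/2}$ is increasing and convex in $s \geq 0$ when $p \geq 1$, and in $s^{2}$ when $p \geq 2$. Since $|d(Id)|$ is constant, Jensen's inequality gives the result.
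\end{proof}

\begin{remark}
\label{calibration_remark}
For mappings of $S^{n}$, the inequality $|dF|^{2} \geq n|\det dF|^{2/n}$ gives $E_{p,a}(F) \geq \int \varphi(|\det dF|)$, where $\varphi(j) = (a+nj^{2/n})^{p/2}$. To deduce (\ref{sphere_thm_eqn}) from $\fint|\det dF| \geq 1$ alone, one needs $\varphi$ to lie above its tangent line at $j=1$. At $j=0$ this requires
\begin{equation*}
(a+n-p)(a+n)^{\frac{p}{2}-1} \leq a^{\frac{p}{2}}.
\end{equation*}
For $n=3$ and $p=4$, this is the condition $a \leq \frac{3}{2}$.
\end{remark}

\section{Spheres}
\label{spheres}

In this section we prove the following extension of Theorem \ref{sphere_thm}:

\begin{theorem}
\label{ricci_thm}
Let $(M,g)$ be a closed, connected spin manifold of dimension $n \geq 3$ with $Ric \geq (n-1)g$. Let $F:M \rightarrow S^{n}$ be a Lipschitz mapping of nonzero degree, and let $a \geq 0$ and $p$ satisfy (\ref{range_eqn}). Then
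\begin{equation}
\label{ricci_thm_eqn}
\fint_{M}\left( a+|dF|^{2} \right)^{\frac{p}{2}} \geq (a+n)^{\frac{p}{2}}.
\end{equation}
If $p>n$ and equality holds, then $F$ is an isometry.
\end{theorem}

We begin with the index-theoretic step, which needs no Ricci curvature hypothesis.

\begin{lemma}
\label{dirac_lemma}
Let $(M,g)$ be a closed, connected spin manifold of dimension $n \geq 3$, and let $F:M \rightarrow S^{n}$ be a smooth mapping of nonzero degree. Then $R_{g} \leq (n-1)|dF|^{2}$ at some point of $M$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the complex spinor module of $\R^{n+1}$, with skew-Hermitian Clifford multiplication $\gamma$ satisfying $\gamma(v)^{2} = -|v|^{2}$. On the trivial bundle $S^{n} \times \Sigma$, consider the unitary connections
\begin{equation*}
\nabla^{t} = d + t\omega, \qquad \omega_{y}(v) = \gamma(y)^{-1}\gamma(v), \qquad 0 \leq t \leq 1.
\end{equation*}
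Since $d\omega = -\omega\wedge\omega$, the curvature of $\nabla^{t}$ on orthogonal tangent vectors $v,w$ is
\begin{equation}
\label{curvature_eqn}
K^{t}(v,w) = -t(1-t)[\omega(v),\omega(w)] = -2t(1-t)\gamma(v)\gamma(w).
\end{equation}
Its operator norm is at most $\frac{1}{2}|v||w|$. Let $D_{t}$ be the Dirac operator of $M$ twisted by $F^{*}\nabla^{t}$. We claim that $D_{t}$ has nonzero kernel for some $t \in [0,1]$.

Suppose $n$ is even. The involution $i\gamma(y)$ is parallel for $\nabla^{1/2}$. Its eigenbundles $W^{\pm}$ are the half-spinor bundles of $S^{n}$. They have equal ranks, and $\int_{S^{n}}(ch\,W^{+} - ch\,W^{-}) = \pm 2$. By the Atiyah--Singer theorem \cite[Chapter III]{LM}, the indices of the chiral Dirac operators twisted by $F^{*}W^{+}$ and $F^{*}W^{-}$ differ by
\begin{equation*}
\pm\int_{M}\hat{A}(M)\,F^{*}(ch\,W^{+} - ch\,W^{-}) = \pm 2\deg F.
\end{equation*}
One of them is nonzero, so $D_{1/2}$ has nonzero kernel.

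Suppose $n$ is odd. Then $\omega$ preserves the half-spinor module $\Sigma^{+}$. On $\Sigma^{+}$ it equals $U^{-1}dU$, where $U(y) = \gamma(y_{0})^{-1}\gamma(y)|_{\Sigma^{+}}$ for a fixed $y_{0} \in S^{n}$. The mapping $U$ represents the Bott generator of $K^{1}(S^{n})$, so its odd Chern character has integral $\pm 1$. The components of lower degree are exact on $S^{n}$. By the spectral flow formula \cite{APS,Ge}, the restriction of the family $D_{t}$ to $\Sigma^{+}$-valued spinors has spectral flow
\begin{equation*}
\pm\int_{M}\hat{A}(M)\,F^{*}ch(U) = \pm\deg F.
\end{equation*}
This is nonzero, which proves the claim.

At a point of $M$, choose an orthonormal basis $e_{1},\dots,e_{n}$ whose images under $dF$ are mutually orthogonal, with lengths $\mu_{1},\dots,\mu_{n}$. Writing $c$ for Clifford multiplication on $M$, the Lichnerowicz formula \cite[Theorem II.8.17]{LM} is
\begin{equation*}
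D_{t}^{2} = \nabla^{*}\nabla + \frac{R_{g}}{4} + \sum_{i<j}c(e_{i})c(e_{j}) \otimes K^{t}\big(dF(e_{i}),dF(e_{j})\big).
\end{equation*}
By (\ref{curvature_eqn}), the last term has norm at most $\frac{1}{2}\sum_{i<j}\mu_{i}\mu_{j} \leq \frac{n-1}{4}|dF|^{2}$. If $R_{g} > (n-1)|dF|^{2}$ everywhere, then every $D_{t}$ is injective, contrary to the claim.
\end{proof}

\begin{proposition}
\label{spectral_prop}
Let $(M,g)$ be as in Lemma \ref{dirac_lemma}, and let $F:M \rightarrow S^{n}$ be a Lipschitz mapping of nonzero degree. Then there is a nonzero $\psi \in W^{1,2}(M)$ with
\begin{equation}
\label{spectral_eqn}
\int_{M}\Big( \frac{4}{n-2}|\nabla\psi|^{2} + \frac{R_{g}}{n-1}\psi^{2} \Big) \leq \int_{M}|dF|^{2}\psi^{2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q_{F}(\psi)$ be the left side of (\ref{spectral_eqn}) minus the right side. Its potential is bounded, so its lowest eigenvalue is attained. Suppose, for a contradiction, that this eigenvalue is positive. Then $Q_{F}(\psi) \geq \varepsilon\|\psi\|_{W^{1,2}}^{2}$ for some $\varepsilon>0$.

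By mollifying in $\R^{n+1}$ and projecting to $S^{n}$, we obtain smooth mappings $F_{j}$ which converge to $F$ uniformly and in $W^{1,n}$. For large $j$ they have the same degree as $F$. The H\"older and Sobolev inequalities give
\begin{equation*}
|Q_{F_{j}}(\psi) - Q_{F}(\psi)| \leq C\,\big\| |dF_{j}|^{2} - |dF|^{2} \big\|_{n/2}\,\|\psi\|_{W^{1,2}}^{2}.
\end{equation*}
Hence $Q_{F_{j}}$ has positive lowest eigenvalue for large $j$, and we may assume $F$ is smooth.

A first eigenfunction $u$ of $Q_{F}$ is then smooth and can be taken positive. It satisfies
\begin{equation*}
-\frac{4(n-1)}{n-2}\Delta u + R_{g}u > (n-1)|dF|^{2}u.
\end{equation*}
The scalar curvature of $\widetilde{g} = u^{4/(n-2)}g$ is $u^{-(n+2)/(n-2)}$ times the left side. Therefore
\begin{equation*}
R_{\widetilde{g}} > (n-1)\,u^{-\frac{4}{n-2}}|dF|_{g}^{2} = (n-1)|dF|_{\widetilde{g}}^{2}
\end{equation*}
at every point. This contradicts Lemma \ref{dirac_lemma} for $(M,\widetilde{g})$.
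\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci_thm}]
Let $\psi$ be given by Proposition \ref{spectral_prop}, and let $r = \frac{2p}{p-2}$. Since $p \geq n$, we have $2 < r \leq \frac{2n}{n-2}$, and $r-2 = \frac{4}{p-2}$. The hypothesis (\ref{range_eqn}) is equivalent to
\begin{equation}
\label{constants_eqn}
\frac{a+n}{n(p-2)} \leq \frac{1}{n-2}.
\end{equation}
We apply, in order, Theorem \ref{sobolev_thm}, the inequality (\ref{constants_eqn}), the inequality (\ref{spectral_eqn}) together with $R_{g} \geq n(n-1)$, and H\"older's inequality. With normalized volume,
\begin{equation}
\label{chain_eqn}
\begin{aligned}
(a+n)\|\psi\|_{r}^{2} &\leq (a+n)\|\psi\|_{2}^{2} + \frac{4(a+n)}{n(p-2)}\|\nabla\psi\|_{2}^{2} \\
&\leq (a+n)\|\psi\|_{2}^{2} + \frac{4}{n-2}\|\nabla\psi\|_{2}^{2} \\
&\leq \fint_{M}\left( a+|dF|^{2} \right)\psi^{2} \\
&\leq \big\| a+|dF|^{2} \big\|_{p/2}\,\|\psi\|_{r}^{2}.
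\end{aligned}
\end{equation}
This proves (\ref{ricci_thm_eqn}).

Suppose $p>n$ and equality holds. Then every step in (\ref{chain_eqn}) is an equality. Since $r < \frac{2n}{n-2}$, Theorem \ref{sobolev_thm} shows that $\psi$ is constant. Equality in H\"older's inequality then makes $|dF|$ constant almost everywhere, so $|dF|^{2} = n$. In particular $|\det dF| \leq 1$, and Bishop's inequality gives
\begin{equation*}
\sigma(n) \leq \Big| \int_{M}\det dF \Big| \leq Vol(M,g) \leq \sigma(n).
\end{equation*}
By the equality case of Bishop's inequality, $(M,g)$ is the unit sphere. Moreover, $\det dF$ is almost everywhere equal to a single constant, $1$ or $-1$.

Regard $F$ as a mapping to $\R^{n+1}$. The degree formula gives
\begin{equation*}
\int_{M}F = \pm\int_{M}F\det dF = \pm\deg F\int_{S^{n}}y\,dy = 0.
\end{equation*}
We also have $\int|dF|^{2} = n\int|F|^{2}$. Equality therefore holds in the Poincar\'e inequality on $S^{n}$, so $F$ is the restriction of a linear mapping. Since $|F| = 1$, that mapping is orthogonal.
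\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere_thm}]
Apply Theorem \ref{ricci_thm} with $M = S^{n}$. The last assertion follows from Lemma \ref{stability_lemma}.
\end{proof}

\begin{remark}
Take equality in (\ref{range_eqn}), divide (\ref{ricci_thm_eqn}) by $a^{p/2}$, and let $a \rightarrow \infty$. This gives a sharp bound for the exponential energy of the mappings in Theorem \ref{ricci_thm}:
\begin{equation*}
\fint_{M}e^{\tau|dF|^{2}} \geq e^{\tau n}, \qquad \tau = \frac{n-2}{2n}.
\end{equation*}
For smaller $\tau>0$, the calculation in Lemma \ref{stability_lemma} shows that the identity of $S^{n}$ is unstable for this functional.
\end{remark}

\section{Quaternionic Projective Space and the Cayley Plane}
\label{quaternions}

The competitors in Theorem \ref{gap_thm} approximate the projection of $\mathbb{K}P^{N}$ from a point onto a hyperplane. Their limiting energy can be computed exactly.

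\begin{lemma}
\label{projection_lemma}
Let $N \geq 2$ and $0 < 2q < dN$. There are Lipschitz mappings $F_{t}$, $t \geq 1$, homotopic to the identity of $\mathbb{K}P^{N}$, with
\begin{equation}
\label{projection_eqn}
\lim_{t \rightarrow \infty}\frac{E_{2q}(F_{t})}{E_{2q}(Id)} = \Big( \frac{N-1}{N} \Big)^{q}\ \prod_{j=0}^{d/2-1}\frac{\frac{dN}{2}+j}{\frac{dN}{2}+j-q}.
\end{equation}
For $\mathbb{K} = \HH$, these mappings are projective transformations.
\end{lemma}

\begin{proof}
Fix a point $o$. For unit vectors $v$ at $o$ and $0 \leq \rho \leq \frac{\pi}{2}$, define
\begin{equation*}
F_{t}(\exp_{o}\rho v) = \exp_{o}(f(\rho)v), \qquad \tan f(\rho) = t\tan\rho, \qquad f(\tfrac{\pi}{2}) = \tfrac{\pi}{2}.
\end{equation*}
This mapping fixes the cut locus of $o$ pointwise and is the identity when $t=1$. For $\mathbb{K} = \HH$ it is $[z_{0}:z'] \mapsto [z_{0}:tz']$.

Along a geodesic from $o$, the normal Jacobi fields vanishing at $o$ are multiples of parallel fields by $\sin 2\rho$ in $d-1$ directions, and by $\sin\rho$ in $d(N-1)$ directions \cite[Chapter 3]{Bs}. Put $\beta = \cos^{2}\rho + t^{2}\sin^{2}\rho$. The singular values of $dF_{t}$ are then
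\begin{equation*}
f' = \frac{\sin 2f}{\sin 2\rho} = \frac{t}{\beta} \quad (d \text{ times}), \qquad \frac{\sin f}{\sin\rho} = \frac{t}{\sqrt{\beta}} \quad (d(N-1) \text{ times}).
\end{equation*}
They are bounded for each $t$, so $F_{t}$ is Lipschitz. Since $\beta \geq \max(1,t^{2}\sin^{2}\rho)$, both are at most $1/\sin\rho$. As $t \rightarrow \infty$, they tend to $0$ and $1/\sin\rho$ respectively.

The volume density is proportional to $\sin^{dN-1}\rho\,\cos^{d-1}\rho$, so $\sin^{-2q}\rho$ is integrable. Dominated convergence and the beta integral give
\begin{equation*}
\fint|dF_{t}|^{2q} \longrightarrow \big(d(N-1)\big)^{q}\fint\sin^{-2q}\rho = \big(d(N-1)\big)^{q}\,\frac{B(\frac{dN}{2}-q,\frac{d}{2})}{B(\frac{dN}{2},\frac{d}{2})}.
\end{equation*}
Dividing by $(dN)^{q}$ gives (\ref{projection_eqn}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap_thm}]
The stable ranges were found in Section \ref{energies}. Since $|d(Id)|$ is constant, H\"older's inequality shows that a mapping with smaller $p$-energy than the identity has the same property for all smaller exponents. It is therefore enough to show that the limit $\Lambda$ in (\ref{projection_eqn}) is less than $1$ at the largest exponent claimed.

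For $\HH P^{N}$, put $x = 1/N \leq \frac{1}{2}$ and $q = 3-x$. Then
\begin{equation*}
\Lambda = \frac{(1-x)^{3-x}\cdot 2(2+x)}{(2-3x+x^{2})(2-2x+x^{2})} = (1-x)^{2-x}\cdot\frac{2+x}{2-x}\cdot\frac{1}{1-x+\frac{x^{2}}{2}}.
\end{equation*}
We estimate the logarithms of the three factors:
\begin{align*}
(2-x)\log(1-x) &= -2x - \sum_{k \geq 3}\frac{k-2}{k(k-1)}x^{k} \leq -2x - \frac{x^{3}}{6}, \\
\log\frac{2+x}{2-x} &\leq x + \frac{x^{3}}{12(1-x^{2}/4)} \leq x + \frac{x^{3}}{11}, \\
-\log\Big(1-x+\frac{x^{2}}{2}\Big) &\leq x.
\end{align*}
Their sum is negative, so $\Lambda < 1$.

For $\Ca P^{2}$, put $q = 5.9$. Then
\begin{equation*}
\Lambda = 2^{-5.9}\cdot\frac{8 \cdot 9 \cdot 10 \cdot 11}{2.1 \cdot 3.1 \cdot 4.1 \cdot 5.1}.
\end{equation*}
The fraction is less than $58.2$, while $2^{5.9} > 59$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification_cor}]
Rescaling the metric only rescales $a$ and the functional, so we may use our normalizations. Theorem \ref{sphere_thm} covers $S^{n}$ for $n \geq 3$. Lemmas \ref{stability_lemma} and \ref{real_complex_lemma} cover $\R P^{n}$ and $\C P^{N}$, including $S^{2} = \C P^{1}$. The remaining spaces are $\HH P^{N}$, $N \geq 2$, and $\Ca P^{2}$. For these, Theorem \ref{gap_thm} shows that (1) fails, since $\frac{2}{N} < \frac{4}{N+1}$ and $10 < 11.8$.
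\end{proof}

We now turn to Theorem \ref{projective_thm}. Its proof rests on an exact formula for the $6$-energy, obtained by integrating by parts three times.

By the singular value decomposition, after composing with isometries we may assume $A = \operatorname{diag}(\sqrt{c_{0}},\dots,\sqrt{c_{N}})$ with all $c_{i}>0$. For nonzero $y \in [0,\infty)^{N+1}$, define
\begin{equation*}
D = \sum_{i}c_{i}y_{i}, \qquad h = \frac{1}{D}\sum_{i}c_{i}, \qquad b_{k} = \frac{1}{D^{k}}\sum_{i}c_{i}^{k}y_{i}, \qquad b = b_{2},
\end{equation*}
\begin{equation*}
s = h-b, \qquad u = b_{3}-b^{2}, \qquad w = b_{4}-2bb_{3}+b^{3}.
\end{equation*}
Let $z \in \HH^{N+1}$ be a unit vector, and set $y_{i} = |z_{i}|^{2}$. For $v$ orthogonal to $z\HH$,
\begin{equation*}
|dF_{A}(v)|^{2} = \frac{|Av|^{2}}{D} - \frac{|\langle Av,Az \rangle_{\HH}|^{2}}{D^{2}}.
\end{equation*}
The right side vanishes for $v \in z\HH$. Summing it over a real orthonormal basis of $\HH^{N+1}$ therefore gives
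\begin{equation}
\label{density_eqn}
|dF_{A}|^{2} = 4s.
\end{equation}
For a function $f$ of $y$, we write $\langle f \rangle$ for the average of $f(|z_{0}|^{2},\dots,|z_{N}|^{2})$ over unit vectors $z$.

\begin{lemma}
\label{identity_lemma}
With this notation,
\begin{align}
8\langle s^{3} \rangle &= 8N^{3} - 2N + \langle 2sb^{2} + 8su + w \rangle, \label{cubic_eqn} \\
2N\langle b \rangle &= \langle 2sb + u \rangle. \label{quadratic_eqn}
\end{align}
\end{lemma}

\begin{proof}
Let $\EE$ denote expectation for independent variables $y_{0},\dots,y_{N}$ with density $ye^{-y}$. The sum $Y = \sum y_{i}$ has the gamma distribution with parameter $2N+2$. It is independent of $y/Y$, which has the same distribution as $(|z_{0}|^{2},\dots,|z_{N}|^{2})$. Hence, if $f$ is homogeneous of degree $-k$ with $1 \leq k \leq 3$,
\begin{equation}
\label{homogeneous_eqn}
\EE f = \frac{\langle f \rangle}{(2N+1)(2N)\cdots(2N+2-k)}.
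\end{equation}

Integration by parts gives $\EE[y_{i}f] = \EE[2f + y_{i}\partial_{i}f]$. We only apply this to functions which are smooth away from $0$ and homogeneous of degree at least $-3$. These are integrable at $0$, and there are no boundary terms. Take $f = \phi/D$, multiply by $c_{i}$ and sum over $i$. The result is
\begin{equation*}
\EE\phi = \EE[T\phi], \qquad T\phi = (2h-b)\phi + \delta\phi, \qquad \delta = \frac{1}{D}\sum_{i}c_{i}y_{i}\partial_{i}.
\end{equation*}
The derivation $\delta$ satisfies $\delta h = -hb$ and $\delta b_{k} = b_{k+1} - kbb_{k}$. Consequently
\begin{align*}
T1 &= 2h-b, \\
T^{2}1 &= 4h^{2} - 6hb + 3b^{2} - b_{3}, \\
T^{3}1 &= 8h^{3} - 24h^{2}b + 30hb^{2} - 15b^{3} - 8hb_{3} + 10bb_{3} - b_{4}.
\end{align*}
Substituting $h = s+b$ gives
\begin{equation*}
T^{3}1 = 8s^{3} - (2sb^{2} + 8su + w), \qquad Tb = 2sb + u.
\end{equation*}
The functions $b$, $Tb$ and $T^{3}1$ are homogeneous of degrees $-1$, $-2$ and $-3$. The equations $\EE[T^{3}1] = 1$ and $\EE[Tb] = \EE b$, together with (\ref{homogeneous_eqn}), now give (\ref{cubic_eqn}) and (\ref{quadratic_eqn}).
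\end{proof}

\begin{proof}[Proof of Theorem \ref{projective_thm}]
Fix $y$ with $\sum y_{i} = 1$. Define $\eta,\xi \in \R^{N+1}$ by $\eta_{i} = \sqrt{y_{i}}$ and $\xi_{i} = c_{i}\sqrt{y_{i}}/D$. Then
\begin{equation*}
|\eta| = 1, \qquad \xi\cdot\eta = 1, \qquad |\xi-\eta|^{2} = b-1.
\end{equation*}
In particular $b \geq 1$. By the Cauchy--Schwarz inequality, the matrix $S = \operatorname{diag}(c_{i}/D) - \xi\xi^{T}$ is positive semidefinite. It has trace $s$ and annihilates $\eta$. Since $u = \xi^{T}S\xi = (\xi-\eta)^{T}S(\xi-\eta)$, we obtain
\begin{equation*}
0 \leq u \leq s(b-1).
\end{equation*}
We also have $w = \sum_{i}\xi_{i}^{2}(c_{i}/D - b)^{2} \geq 0$. Therefore
\begin{equation*}
2sb^{2} + 8su + w \geq 2sb + 2sb(b-1) \geq 2sb + u.
\end{equation*}
Averaging and using Lemma \ref{identity_lemma},
\begin{equation*}
\langle s^{3} \rangle \geq N^{3} + \frac{N}{4}\big( \langle b \rangle - 1 \big) \geq N^{3}.
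\end{equation*}
By (\ref{density_eqn}), this says $E_{6}(F_{A}) \geq E_{6}(Id)$. Equality forces $b \equiv 1$, hence $\xi \equiv \eta$. All the $c_{i}$ are then equal, and $F_{A}$ is an isometry.

The inequality and its equality case for $p>6$ follow from H\"older's inequality. Finally, given $p<6$, choose $N \geq 2$ with $p \leq 6-\frac{2}{N}$. The proof of Theorem \ref{gap_thm} provides a projective transformation of $\HH P^{N}$ with smaller $p$-energy than the identity.
\end{proof}

\end{document}
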